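\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Per}{\mathscr{P}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{\huge Neural Network Identifiability for\\ Prescribed Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For which nonlinearities is every feed-forward neural network without duplicate neurons determined by its input-output map? Vla\v{c}i\'c and B\"olcskei constructed special sigmoidal functions with this property, and later treated $\tanh$-type functions up to their affine symmetries. We give a single-layer criterion that guarantees identifiability at all depths, with arbitrary skip connections, for a large class of meromorphic nonlinearities. It leads to a \emph{necessary and sufficient} condition for summable series of shifted hyperbolic tangents, and for all functions that are polynomial in $t$ and rational in $e^t$. It also shows that Mish has the property, that \emph{every} continuous function is a uniform limit of meromorphic functions having it, and that the property is generic. For SiLU, GELU, $\erf$, and $\arctan$ we prove identifiability up to sign flips. Finally, for every $L$ we construct an entire sigmoid for which identifiability holds up to depth $L$ and fails at depth $L+1$. For general nonlinearities, the question therefore cannot be reduced to networks of any fixed depth.
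\end{abstract}

\section{Introduction}

Training a deep neural network produces weights and biases, whereas the data constrain only the function that these parameters define. It is therefore natural to ask how much of a network can be recovered from this function. To state the question precisely, we first fix the notions of a network and of its map.

\begin{definition}[Neural network]\label{def:net}
A network with $D$ inputs and $D'$ outputs consists of
\begin{itemize}
\item a finite directed acyclic graph on a node set $V$, whose parentless nodes are the \emph{inputs} $1,\dots,D$, all other nodes being called \emph{hidden},
\item for each hidden node $v$, a bias $\theta_v\in\R$ and a weight vector $\omega_v=(\omega_{vw})_{w\in V}\in\R^V$, where $\omega_{vw}\neq0$ exactly when $w$ is a parent of $v$, and
\item an affine \emph{read-out} $\Lambda:\R^V\to\R^{D'}$.
\end{itemize}
The \emph{level} of a node is the length of the longest directed path ending in it. The \emph{depth} of the network is the largest level.
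\end{definition}

\begin{definition}[Realized maps]\label{def:map}
A \emph{nonlinearity} is a continuous function $\sigma:\R\to\R$. The \emph{node maps} $u_v$ and the \emph{preactivations} $f_v$ are the functions on $\R^D$ given by $u_j(x)=x_j$ for the inputs, and by
\[
f_v=\sum_{w\in V}\omega_{vw}u_w+\theta_v,\qquad u_v=\sigma\circ f_v
\]
for the hidden nodes. The network \emph{realizes} the map $x\mapsto\Lambda\big((u_v(x))_{v\in V}\big)$.
\end{definition}

We call a nonlinearity meromorphic, or entire, if it extends to such a function on $\C$.

Two features of a network obstruct recovery regardless of $\sigma$. First, a node may have no influence on the output. A network is \emph{non-degenerate} if every hidden node is joined by a directed path, possibly of length zero, to a node on which $\Lambda$ depends. Second, distinct hidden nodes $v,w$ may be \emph{clones}, meaning that $(\omega_v,\theta_v)=(\omega_w,\theta_w)$. Outgoing weight can then be moved freely from one to the other. Two networks are \emph{isomorphic} if a bijection between their nodes fixes the inputs and preserves the weights, the biases, and the read-out.

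\begin{definition}[Identifiability]\label{def:ident}
A nonlinearity is \emph{identifying to depth $L$} if, for all $D$ and $D'$, any two non-degenerate clones-free networks of depth at most $L$ that realize the same map are isomorphic. It is \emph{identifying} if this holds for every $L$.
\end{definition}

Identifiability of single-layer networks was studied by Sussmann \cite{Sussmann} and by Albertini, Sontag, and Maillot \cite{ASM}. Fefferman \cite{Fefferman} recovered fully connected $\tanh$ networks with generic parameters, up to signs, from the complex singularities of their maps. He also raised the problems of finding minimal hypotheses and of treating other nonlinearities.

The work closest to ours is that of Vla\v{c}i\'c and B\"olcskei \cite{VB1,VB2}. The main theorem of \cite{VB1} states that every piecewise $C^1$ function $\rho$ with $\rho'\in BV(\R)\cap L^1(\R)$ is a uniform limit of meromorphic nonlinearities that identify all layered clones-free networks. These are the networks of Definition \ref{def:net} whose edges join consecutive levels and whose read-out lists the last level. Up to scaling, the nonlinearities used there are series
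\begin{equation}\label{eq:series}
\sigma=C+\sum_{s\in S}c(s)\tanh(\pi(\,\cdot-s)),\qquad \sum_{s\in S}|c(s)|<\infty,
\end{equation}
with real coefficients, where $S\subset\R$ has no finite limit point and is in addition ``self-avoiding''. That theorem excludes unbounded $\rho$, and it says nothing about a nonlinearity given in advance. The sequel \cite{VB2} proves identifiability up to affine symmetries, for arbitrary architectures, for $\tanh$ and for a class of series of equally spaced shifts of $\tanh$.

Several later results bear on the problem. Zhang \cite{Zhang} obtained linear independence of deep neurons for rapidly growing nonlinearities and, on bounded parameter sets, for generic analytic ones. Generic polynomial nonlinearities are treated in \cite{KMMM,CH}, and the ReLU in \cite{ZB}. Grohs and Tr\"odler \cite{GT} used a private-poles lemma to show that the parametrization of regular $\tanh$ networks has full rank. They name identifiability as one of the hypotheses still to be verified before their sampling theory applies to SiLU or GELU. The aim of this paper is to decide identifiability for prescribed nonlinearities such as these, with no genericity assumption on the networks.

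\section{Contributions}

Two examples will indicate the form that a criterion has to take. A \emph{combination} of $\sigma$ is a function
\[
t\mapsto\sum_{j=1}^n\lambda_j\,\sigma(a_jt+b_j),
\]
where $n\geq1$, all parameters are real, $\lambda_j\neq0$, $a_j\neq0$, and the pairs $(a_j,b_j)$ are distinct. We call $\sigma$ \emph{asymmetric} if no combination of $\sigma$ is constant. This is the independence property of \cite{ASM}.

Asymmetry is necessary for identifiability. Indeed, if a combination $\tau$ has the constant value $\zeta$, then $\sigma(\tau-\zeta)$ and $\sigma(2\tau-2\zeta)$ describe non-isomorphic layered clones-free networks with the same map.

Asymmetry is not sufficient. Let $r(t)=(1+t)/(1+t^2)$. Its residue at $i$ is $(1-i)/2$, so every combination of $r$ has a pole, by Lemma \ref{lem:lowest} below. On the other hand, $r(t)$ and $r(-t)$ span the same space as $1/(1+t^2)$ and $t/(1+t^2)$. By partial fractions, every real rational function that is bounded on $\R$ and has only simple poles is therefore realized by a single-layer network. The function $r\circ r$ is of this kind, because the equations $r(z)=\pm i$ have simple roots. Hence $r$ is not identifying.

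Such cancellation between layers becomes impossible when the poles repeat in the imaginary direction.

\begin{definition}[The class $\Per$]\label{def:class}
We write $\Per$ for the set of meromorphic functions
\[
E(z)+\sum_{l=1}^m z^{k_l}p_l(z),
\]
where $E$ is entire, the $k_l\geq0$ are integers, each $p_l$ is meromorphic on $\C$ with a period $iT_l$, $T_l>0$, and the imaginary parts of the poles of $p_l$ fall into finitely many classes modulo $T_l$.
\end{definition}

The class $\Per$ is a vector space, and it is invariant under the substitutions $z\mapsto az+b$ with real $a\neq0$ and $b$. There is no restriction on growth, on the orders of the poles, or on their real parts.

\begin{theorem}[Uniqueness Theorem]\label{thm:unique}
Let $\sigma\in\Per$ be a nonlinearity such that every combination of $\sigma$ has a pole. Then $\sigma$ is identifying.
\end{theorem}

For two natural families this closes the gap between the necessary and the sufficient condition. We extend $c$ in \eqref{eq:series} by zero to $\R$, and put $(\alpha*c)(s)=\sum_b\alpha(b)c(s-b)$ for finitely supported $\alpha:\R\to\R$.

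\begin{theorem}[Characterization Theorem]\label{thm:char}
Suppose that either
\begin{itemize}
\item[(a)] $\sigma$ is of the form \eqref{eq:series}, with an arbitrary set $S\subset\R$ without finite limit points, or
\item[(b)] $\sigma(t)=\sum_{k=0}^m t^kR_k(e^t)$, with real rational functions $R_k$ that have no poles in $(0,\infty)$.
\end{itemize}
Then $\sigma$ is identifying if and only if it is asymmetric. In case (a), this holds if and only if there is no nonzero finitely supported $\alpha$ for which $\alpha*c$ is even.
\end{theorem}

The last condition fails for every finite nonempty $S$, as one sees from $\alpha(s)=c(-s)$. It holds for $c(n)=1/n!$ on $S=\N$, since the support of $\alpha*c$ is then bounded below and unbounded above. It also holds for the functions of \cite{VB1}. There, self-avoidance provides a point $s$ that lies in exactly one of the sets $\pm(S+b)$ with $\alpha(b)\neq0$, so exactly one of the numbers $(\alpha*c)(\pm s)$ vanishes.

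The next result replaces the hypotheses on $\rho$ in the main theorem of \cite{VB1} by continuity, which is clearly necessary. Put $\phi=\tanh+\sech$.

\begin{theorem}[Approximation Theorem]\label{thm:approx}
For every entire nonlinearity $E$ and all nonzero real $\delta$ and $a$, the function $E+\delta\phi(a\,\cdot)$ is identifying. In particular, for every continuous $\rho:\R\to\R$ and every $\epsilon>0$, there is an identifying meromorphic $\sigma$ with $\|\rho-\sigma\|_{L^\infty(\R)}<\epsilon$.

Moreover, the identifying nonlinearities contain a dense $G_\delta$ subset of $C(\R)$ with uniform convergence, and a dense $G_\delta$ subset of the space of entire nonlinearities with locally uniform convergence on $\C$.
\end{theorem}

Most nonlinearities used in practice are not asymmetric, because they satisfy an identity
\begin{equation}\label{eq:sym}
\sigma(t)=\kappa\,\sigma(-t)+\zeta_1t+\zeta_0,\qquad\kappa\in\{\pm1\}.
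\end{equation}
In this case we can \emph{flip} a hidden node $v$. This means negating $(\omega_v,\theta_v)$ and making the substitution
\[
y_v\ \longmapsto\ \kappa y_v+\zeta_1\Big(\sum_w\omega_{vw}y_w+\theta_v\Big)+\zeta_0
\]
in the read-out and in the affine forms of the children of $v$. Here the $y_w$ are the coordinates of $\R^V$, and $\omega_v,\theta_v$ are the values before negation. A flip negates $f_v$ and changes neither the other preactivations nor the realized map. It can create or delete only connections that are bypassed by a path through $v$, so it preserves levels and non-degeneracy. We say that distinct hidden nodes $v,w$ are \emph{$\pm$-clones} if $(\omega_v,\theta_v)=\pm(\omega_w,\theta_w)$. They must be excluded, as \eqref{eq:sym} allows outgoing weight to be moved between them.

\begin{theorem}[Standard nonlinearities]\label{thm:standard}
The Mish function $t\tanh(\log(1+e^t))$ is identifying. If $\sigma$ is one of
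\[
\mathrm{SiLU}(t)=\frac{t}{1+e^{-t}},\qquad \mathrm{GELU}(t)=\frac t2\Big(1+\erf\frac{t}{\sqrt2}\Big),\qquad \erf,\qquad\arctan,
\]
then two non-degenerate networks without $\pm$-clones realize the same map if and only if they become isomorphic after flipping some of their nodes.
\end{theorem}

The second assertion is false for the softplus $\log(1+e^t)$ and for $t/\sqrt{1+t^2}$. Both satisfy \eqref{eq:sym}, but $\sigma(\sigma(t))$ equals $\log2+\sigma(t-\log2)$ for the first and $\sigma(\sqrt2\,t)/\sqrt2$ for the second.

One might hope that the example $r$ is an algebraic accident, and that asymmetry characterizes identifiability among transcendental meromorphic functions. This fails in a strong sense.

\begin{theorem}[No fixed depth suffices]\label{thm:depth}
For every $L\geq1$, there is an entire nonlinearity, bounded and strictly increasing on $\R$, that is identifying to depth $L$ but not to depth $L+1$.
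\end{theorem}

Some restriction on the family, as in Theorem \ref{thm:char}, is thus unavoidable. We do not characterize all identifying nonlinearities, and we do not know whether the finiteness condition in Definition \ref{def:class} can be dropped.

The proofs have three ingredients.

\emph{Reduction to linear independence.} Following \cite{VB1,VB2}, we deduce identifiability from linear independence of the node maps within a single network.

\emph{Separation of poles.} As in \cite{Fefferman}, each pole of one layer attracts infinitely many poles of the next, and the difficulty is to rule out their cancellation. We show that cancellation forces a Puiseux series to take integer values on a set of positive density. An argument from D\"orge's proof of Hilbert's irreducibility theorem \cite{Dorge} then shows that two preactivations are affinely related. This reduces the problem to a single layer. We claim no novelty for the case of $\tanh$, for which see \cite{VB2} and the private-poles lemma of \cite{GT}.

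\emph{Flat differential forms.} The functions GELU, $\erf$, and $\arctan$ have no poles. For them we prove that the node maps are even algebraically independent, using the method of Ax \cite{Ax}.

Section III carries out the reduction to linear independence. Section IV collects auxiliary results, which are proved in the Appendix. Section V establishes the separation of poles, and Section VI proves the theorems.

\section{Linear independence and identifiability}

Throughout this section, $\Gamma$ is either $\{1\}$ or $\{\pm1\}$, and in the second case $\sigma$ is assumed to satisfy \eqref{eq:sym}. By $\Gamma$-clones we mean clones in the first case and $\pm$-clones in the second. For a given $D$, let $\F_0^\sigma$ be the space of affine functions on $\R^D$, and put
\[
\F^\sigma_\ell=\F^\sigma_0+\operatorname{span}\{\sigma\circ f:f\in\F^\sigma_{\ell-1}\},\qquad\ell\geq1.
\]
These spaces increase with $\ell$. The preactivation of a node of level $\ell$ lies in $\F^\sigma_{\ell-1}$.

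\begin{definition}[Independence and freeness]
We say that $\sigma$ is \emph{$\Gamma$-independent} if, in every network without $\Gamma$-clones, the constant $1$ and the node maps $u_v$, $v\in V$, are linearly independent. We say that $\sigma$ is \emph{$\Gamma$-free to depth $L$} if, for every $D$, the functions $\sigma\circ f_1,\dots,\sigma\circ f_n$ are linearly independent modulo $\F_0^\sigma$ whenever $f_1,\dots,f_n\in\F^\sigma_{L-1}$ are nonconstant and lie in distinct $\Gamma$-orbits.
\end{definition}

The next two lemmas take the place of the amalgams of \cite{VB1}.

\begin{lemma}\label{lem:free}
A $\Gamma$-independent nonlinearity is $\Gamma$-free to every depth.
\end{lemma}

\begin{proof}
Call a function \emph{available} in a network if it lies in the span of $1$ and the node maps. Let $f$ be nonconstant and available in a network without $\Gamma$-clones. Either $f\in\Gamma f_v$ for some hidden node $v$, or we can append a node with preactivation $f$ without creating $\Gamma$-clones. In both cases $\sigma\circ f$ is available afterwards, by \eqref{eq:sym} if $f=-f_v$. By induction on $\ell$, any given element of $\F^\sigma_\ell$ can be made available by appending nodes in this way.

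Given nonconstant $f_1,\dots,f_n\in\F^\sigma_{L-1}$ in distinct orbits, we thus obtain a network without $\Gamma$-clones and distinct hidden nodes $v_j$ with $f_j\in\Gamma f_{v_j}$. Then $\sigma\circ f_j$ equals $\pm u_{v_j}$ plus a linear combination of $1$ and node maps of lower level. Consider a sum $\sum_j\lambda_j\,\sigma\circ f_j$ with $\lambda\neq0$, and choose $v_j$ of largest level subject to $\lambda_j\neq0$. The coefficient of $u_{v_j}$ in the sum is $\pm\lambda_j$, so the sum is not affine.
\end{proof}

\begin{lemma}\label{lem:ident}
Let $\sigma$ be $\Gamma$-free to depth $L$. Let $\mathcal N$ and $\mathcal N'$ be non-degenerate networks of depth at most $L$, without $\Gamma$-clones, that realize the same map. Then they are isomorphic, after flipping some nodes of $\mathcal N'$ if $\Gamma=\{\pm1\}$.
\end{lemma}

\begin{proof}
Consider either network, and suppose that $1$ and the node maps of level less than $\ell$ are linearly independent, as is true for $\ell=1$. Then the preactivations of level at most $\ell$ are nonconstant and lie in distinct orbits. By freeness, the independence extends to level $\ell$. Hence all preactivations of the network are nonconstant and lie in distinct orbits.

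If $\Gamma=\{\pm1\}$, flip each node of $\mathcal N'$ whose preactivation is the negative of a preactivation of $\mathcal N$. Let $A$ and $A'$ be the resulting sets of preactivations, which we identify with the sets of hidden nodes. The set $A\cup A'$ meets each orbit at most once. Therefore $1$, the coordinates $x_j$, and the functions $\sigma\circ f$, $f\in A\cup A'$, form a linearly independent system.

Each coordinate of the common map, and each $f\in A\cap A'$, has one expansion in this system supplied by $\mathcal N$ and one supplied by $\mathcal N'$. The two expansions coincide, so they involve only hidden nodes in $A\cap A'$. Thus $A\cap A'$ contains all hidden nodes on which either read-out depends, and it contains the hidden parents of its elements in both networks. Non-degeneracy gives $A=A\cap A'=A'$. The coincidence of the expansions now says that the weights, biases, and read-outs agree.
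\end{proof}

In particular, every $\{1\}$-independent nonlinearity is identifying.

\section{Auxiliary results from complex analysis and differential algebra}

The proofs of the three lemmas in this section are given in the Appendix. The first lemma is a test for the hypothesis of Theorem \ref{thm:unique}.

\begin{lemma}\label{lem:lowest}
Let $\sigma$ be a meromorphic nonlinearity with a pole $z^*$, $\im z^*>0$, such that all poles $z$ other than $z^*$ and $\overline{z^*}$ satisfy $|\im z|>\im z^*$.
\begin{itemize}
\item[(i)] If $z^*$ is simple and the square of its residue is not real, then every combination of $\sigma$ has a pole.
\item[(ii)] If $\re z^*=0$, then every combination of $\sigma$ with $(a_j,b_j)\neq-(a_k,b_k)$, for all $j,k$, has a pole.
\end{itemize}
\end{lemma}

By a \emph{Puiseux series} we mean a series $\psi(t)=\sum_\mu\gamma_\mu t^\mu$ that converges for all large $t$, with complex coefficients and with exponents that are bounded above and lie in $\frac1m\Z$ for some $m$. The real and imaginary parts of $\psi$, its derivatives, and $\psi(at+b)$, for $a>0$ and $b\in\C$, are again Puiseux series and may be computed termwise. A nonzero Puiseux series is dominated by its leading term, so it has no large zeros.

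\begin{lemma}[cf.\ D\"orge \cite{Dorge}]\label{lem:dorge}
Let $\psi$ be a Puiseux series with real coefficients. If $\psi(n)\in\Z$ for all $n$ in a subset of $\N$ of positive upper density, then $\psi$ is a polynomial.
\end{lemma}

Let $K$ be the field of germs of meromorphic functions at $0\in\C^D$, with the partial derivatives $\partial_1,\dots,\partial_D$. Let $\Omega$ be the $K$-vector space of K\"ahler differentials of $K$ over $\C$, and let $\dd:K\to\Omega$ be the universal derivation. This $\dd$ obeys the chain rule for rational functions, but not for transcendental ones. We use the following standard facts \cite{Ax,Ros76}.
\begin{itemize}
\item Elements $a_1,\dots,a_n\in K$ are algebraically independent over $\C$ if and only if $\dd a_1,\dots,\dd a_n$ are linearly independent over $K$.
\item A $\C$-linear derivation $\partial$ of $K$ induces a $K$-linear contraction $\iota_\partial:\Omega\to K$ and a $\C$-linear Lie derivative $\mathcal L_\partial:\Omega\to\Omega$, with
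\[
\iota_\partial(\dd b)=\partial b,\qquad\mathcal L_\partial(a\,\dd b)=(\partial a)\,\dd b+a\,\dd(\partial b).
\]
Every derivation of a subfield of $K$ extends to $K$.
\item There is a $\C$-linear exterior derivative $\dd:\Omega\to\bigwedge^2_K\Omega$ with $\dd(a\,\dd b)=\dd a\wedge\dd b$.
\end{itemize}
We call $\eta\in\Omega$ \emph{flat} if $\iota_{\partial_j}\eta=0$ and $\mathcal L_{\partial_j}\eta=0$, for all $j$.

\begin{lemma}[cf.\ Ax \cite{Ax}]\label{lem:ax}
If flat forms $\eta_1,\dots,\eta_n$ are linearly independent over $\C$, then $\dd x_1,\dots,\dd x_D,\eta_1,\dots,\eta_n$ are linearly independent over $K$.
\end{lemma}

We also need two classical theorems. By Carleman's theorem \cite{Carleman}, every continuous function on $\R$ is a uniform limit on $\R$ of entire functions. By Liouville's theorem \cite{Ros72}, the integral $\int_0^te^{-\gamma s^2}ds$, $\gamma>0$, is not elementary. In particular, this integral, $e^{-\gamma t^2}$, and $t$ are algebraically independent over $\C$.

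\section{Imaginary periods and the separation of poles}

By passing to common multiples of commensurable periods, we can write each $\tau\in\Per$ as
\begin{equation}\label{eq:normal}
\tau=E+\sum_\nu\sum_k z^kp_{\nu k}(z),
\end{equation}
where $p_{\nu k}$ is as in Definition \ref{def:class} with period $iT_\nu$, and $T_\nu/T_{\nu'}$ is irrational for $\nu\neq\nu'$. The imaginary parts of the poles of $\tau$ lie in finitely many arithmetic progressions.

\begin{lemma}\label{lem:line}
If some $p_{\nu k}$ in \eqref{eq:normal} has a pole at $z_0$, then $\tau$ has a pole at $z_0+iT_\nu n$, for all large $n\in\N$.
\end{lemma}

\begin{proof}
Take $k$ maximal such that $p_{\nu k}$ has a pole at $z_0$. The principal part at $z_0$ of $\sum_l(z+iT_\nu n)^lp_{\nu l}(z)$ is a polynomial in $n$. Its leading coefficient is $(iT_\nu)^k$ times the principal part of $p_{\nu k}$, so it is nonzero for large $n$. By periodicity, the $\nu$-th inner sum in \eqref{eq:normal} has a pole at $z_0+iT_\nu n$ for large $n$. The other inner sums have poles at only finitely many of these points, because two arithmetic progressions with incommensurable differences share at most one element.
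\end{proof}

Thus a vertical line that contains one pole of $\tau$ contains an infinite arithmetic progression of poles. This is what drives the following local statement.

\begin{prop}[Separation of poles]\label{prop:sep}
Let $\tau_1,\dots,\tau_N\in\Per$, $N\geq1$, each have at least one pole. Let $g_1,\dots,g_N$ be meromorphic near $z_0\in\C$, each with a pole at $z_0$. Suppose that there is no identity $g_k=ag_j+b$ with $j\neq k$ and $a,b\in\C$. Then every punctured neighborhood of $z_0$ contains a point at which exactly one of the functions $\tau_k\circ g_k$ has a pole.
\end{prop}

\begin{proof}
Let $m_k$ be the order of the pole of $g_k$. Call $k$ \emph{wide} if the poles of $\tau_k$ occupy infinitely many vertical lines, and \emph{narrow} otherwise. If wide indices exist, renumber so that $1$ is wide and $m_1$ is maximal among the wide indices. If all indices are narrow, renumber so that $m_1$ is maximal.

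Choose a local coordinate $\zeta$ at $z_0$ with $g_1=\zeta^{-m_1}$. For large $w$ in the upper half-plane, let $z(w)$ be the point with $\zeta=w^{-1/m_1}$, using the principal branch. Then $g_1(z(w))=w$, and $z(w)\to z_0$ as $w\to\infty$. For $s\in\R$, put
\[
\psi_{k,s}(t)=g_k(z(s+it)).
\]
This is a Puiseux series with leading exponent $m_k/m_1$, and
\begin{equation}\label{eq:shift}
\psi_{k,s+h}(t)=\psi_{k,s}(t-ih),\qquad h\in\R.
\end{equation}
Suppose that the conclusion fails. We will find $k\neq1$ and $s$ such that $\psi_{k,s}$ is an affine function of $t$. Then $g_k=ag_1+b$ holds along an arc, and hence identically, contrary to the hypothesis.

Let $s$ be the real part of a pole of $\tau_1$. By Lemma \ref{lem:line}, there are $\beta\in\R$ and $T>0$ such that $s+i(\beta+Tn)$ is a pole of $\tau_1$ for all large $n$. Since the conclusion fails, for each large $n$ there is a $k\neq1$ such that $\psi_{k,s}(\beta+Tn)$ is a pole of $\tau_k$. By the pigeonhole principle, there is a set of integers $n$ of positive upper density on which
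\begin{itemize}
\item the index $k=k(s)$ is fixed,
\item $\im\psi_{k,s}(\beta+Tn)$ stays in one arithmetic progression, and
\item if $k$ is narrow, $\re\psi_{k,s}(\beta+Tn)$ takes only one value.
\end{itemize}
After an affine normalization, Lemma \ref{lem:dorge} applies to the imaginary part. We conclude that
\begin{equation}\label{eq:dichotomy}
\im\psi_{k(s),s}\text{ is a polynomial,\quad and\quad}\re\psi_{k(s),s}\text{ is constant if $k(s)$ is narrow.}
\end{equation}

If all indices are narrow, then $\psi_{k(s),s}$ is a polynomial of degree $m_{k(s)}/m_1\leq1$, and we are done.

Otherwise $1$ is wide, so infinitely many values of $s$ are available. We can therefore choose $s$ and $h\neq0$ with $k(s)=k(s+h)=k$. We will use the following observation. If a Puiseux series $R=\sum_\mu\gamma_\mu t^\mu$ has real coefficients and leading exponent $\mu_0\neq0$, then the coefficient of $t^{\mu_0-1}$ in $R(t-ih)$ is
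\begin{equation}\label{eq:nonreal}
\gamma_{\mu_0-1}-ih\mu_0\gamma_{\mu_0}\notin\R.
\end{equation}

\emph{The case of narrow $k$.} By \eqref{eq:dichotomy}, we have $\psi_{k,s}=c_0+iR$ with $c_0\in\R$ and a real polynomial $R$ of positive degree. The real part of $\psi_{k,s+h}$ is constant as well. By \eqref{eq:shift}, all coefficients of $R(t-ih)$ other than the constant term are therefore real. Now \eqref{eq:nonreal} shows that $R$ has degree one.

\emph{The case of wide $k$.} Here $m_k/m_1\leq1$. Let $R$ be the sum of the terms of $\psi_{k,s}$ with exponents other than $0$ and $1$. Subtracting a nonnegative integer from such an exponent never gives $0$ or $1$. Hence, by \eqref{eq:shift}, $R(t-ih)$ is the corresponding part of $\psi_{k,s+h}$. By \eqref{eq:dichotomy}, both $R(t)$ and $R(t-ih)$ have real coefficients, so \eqref{eq:nonreal} forces $R=0$.

In both cases $\psi_{k,s}$ is affine, which completes the proof.
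\end{proof}

\section{The main theorems}

The results of Section II follow from two independence theorems. In the first, each hidden node $v$ may carry its own nonlinearity $\sigma_v$, so that $u_v=\sigma_v\circ f_v$.

Call two hidden nodes \emph{parallel} if their weight vectors are proportional. Parallel nodes have the same parents, and hence the same level. For each class $U$ of parallel nodes, fix a vector $\omega_U$ such that $\omega_v=a_v\omega_U$, for $v\in U$.

\begin{theorem}[Linear independence]\label{thm:LI}
Consider a network with nonlinearities $\sigma_v\in\Per$. Suppose that, for every class $U$ of parallel nodes and every nonzero real vector $(\lambda_v)_{v\in U}$, the function
\begin{equation}\label{eq:class}
\tau_U=\sum_{v\in U}\lambda_v\,\sigma_v(a_v\,\cdot+\theta_v)
\end{equation}
has a pole. Then $1$ and the node maps $u_v$, $v\in V$, are linearly independent.
\end{theorem}

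\begin{remark}
Theorem \ref{thm:LI} permits affine symmetries. If all entire combinations of a nonlinearity $\sigma\in\Per$ are constant, its hypothesis is irreducibility in the sense of \cite{VB2}. It then shows that $\sigma$ satisfies the null-net condition of that paper.
\end{remark}

\begin{theorem}[Algebraic independence]\label{thm:AI}
Let $\sigma=\arctan$, or let $\sigma=q_0+q_1\Psi$, where $q_0$ and $q_1\neq0$ are real polynomials and $\Psi(t)=\int_0^te^{-\gamma s^2}ds$, $\gamma>0$. Then, in every network without $\pm$-clones, the node maps $u_v$, $v\in V$, are algebraically independent over $\C$.
\end{theorem}

We first derive Theorems \ref{thm:unique}--\ref{thm:depth} from these two statements, which are proved at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
In a clones-free network, the pairs $(a_v,\theta_v)$ within a class of parallel nodes are distinct. Hence \eqref{eq:class} is a combination of $\sigma$, and so it has a pole. By Theorem \ref{thm:LI}, $\sigma$ is $\{1\}$-independent. Lemmas \ref{lem:free} and \ref{lem:ident} show that it is identifying.
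\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
In both cases $\sigma\in\Per$, and we saw in Section II that identifying nonlinearities are asymmetric.

\emph{Case (a).} For finitely supported $\alpha$, put $\sigma_\alpha=\sum_b\alpha(b)\sigma(\,\cdot-b)$. Up to an additive constant,
\[
\sigma_\alpha=\sum_s(\alpha*c)(s)\tanh(\pi(\,\cdot-s)).
\]
If $\alpha\neq0$ and $\alpha*c$ is even, then $\sigma_\alpha(t)+\sigma_\alpha(-t)$ is a constant combination, so $\sigma$ is not asymmetric.

Now assume that there is no such $\alpha$. By Theorem \ref{thm:unique}, it suffices to show that no combination is entire. Suppose that one is, and rescale the variable so that $\max_j|a_j|=1$. The terms with $|a_j|=1$ sum to $\sigma_\alpha(t)+\sigma_\beta(-t)$, where $(\alpha,\beta)\neq(0,0)$. The other terms have no poles on the line $\im z=1/2$. The residues on this line must vanish, which gives
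\[
(\alpha*c)(s)=(\beta*c)(-s),\qquad s\in\R.
\]
Thus $(\alpha+\beta)*c$ is even, and so $\alpha+\beta=0$. Also, $(\alpha-\beta)*c$ is odd. Hence $\alpha'*c$ is even for $\alpha'(s)=(\alpha-\beta)(s+1)-(\alpha-\beta)(s-1)$, and so $\alpha'=0$. As $\alpha-\beta$ is finitely supported, it vanishes. We obtain $\alpha=\beta=0$, a contradiction.

\emph{Case (b).} Suppose that $\sigma$ is not identifying. By Theorem \ref{thm:unique}, some combination $\tau$ is entire. Grouping commensurable $a_j$, we can write
\[
\tau(t)=\sum_\nu\sum_kt^kR_{\nu k}(e^{\mu_\nu t})
\]
with rational functions $R_{\nu k}$ and pairwise incommensurable $\mu_\nu>0$. By Lemma \ref{lem:line}, each $R_{\nu k}(e^{\mu_\nu t})$ is entire, so each $R_{\nu k}$ is a Laurent polynomial. Therefore $\tau$ lies in the span of the functions $t^ke^{\mu t}$, $\mu\in\R$. It is thus annihilated by a finite product of operators $f\mapsto f(\,\cdot+1)-e^\mu f$.

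Each of these operators maps combinations to combinations. Indeed, a pair $(a_j,b_j)$ with $b_j/a_j$ maximal produces the pair $(a_j,b_j+a_j)$, whose coefficient cannot cancel. Hence the zero function is a combination, and $\sigma$ is not asymmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The function $\phi=(1+\sinh)/\cosh$ belongs to $\Per$. Its poles are the points $i\pi(n+\frac12)$, $n\in\Z$, they are simple, and the residue at $i\pi/2$ is $1-i$. By Lemma \ref{lem:lowest}(i), every combination of $\phi$ has a pole. The same then holds for $E+\delta\phi(a\,\cdot)$. By the proof of Theorem \ref{thm:unique}, this function is $\{1\}$-independent, and hence identifying.

Given $\rho$ and $\epsilon$, Carleman's theorem yields an entire $E$ with $\|\rho-E\|_{L^\infty(\R)}<\epsilon/2$. Replacing $E(z)$ by $\frac12\big(E(z)+\overline{E(\bar z)}\big)$ makes it real on $\R$. As $|\phi|\leq2$ on $\R$, we may take $\sigma=E+\epsilon\phi/4$.

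We turn to genericity. Fix $D$ and an ordered list of hidden nodes, and allow edges from the inputs and from earlier to later hidden nodes. Consider the tuples formed by the weights and biases of a clones-free network on these nodes and a nonzero vector $(\lambda,(\lambda_v)_{v\in V})$. They form an open subset of a Euclidean space, which is a countable union of compact sets $Z$.

Let $B_Z$ be the set of $\sigma\in C(\R)$ such that $\lambda+\sum_v\lambda_vu_v=0$ for some tuple in $Z$. The value $u_v(x)$ is jointly continuous in the parameters and in $\sigma$, where $C(\R)$ carries locally uniform convergence. By compactness of $Z$, the set $B_Z$ is closed in this topology, and hence in both topologies of the theorem. As $D$ and the number of hidden nodes vary, we obtain countably many sets $B_Z$. The complement of their union is exactly the set of $\{1\}$-independent nonlinearities. This set is therefore a $G_\delta$, and we have just seen that it is dense in $C(\R)$ for uniform convergence.

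For entire nonlinearities it suffices, by Baire's theorem, to show that the complement of each $B_Z$ is dense. Given an entire nonlinearity $E$ and $R>0$, the function $\sigma_0=E+\delta\phi(\,\cdot/R)$ lies outside $B_Z$. For small $\delta\neq0$, it is close to $E$ on the disc $|z|\leq R$. By Runge's theorem, $\sigma_0$ is a locally uniform limit of polynomials on the strip $|\im z|<\pi R/2$, and these may be taken real. The strip contains both $\R$ and the disc. Hence the polynomials eventually lie outside $B_Z$ and are close to $E$ on the disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
The Mish function equals
\[
z-\frac{2z}{(1+e^z)^2+1},
\]
so it belongs to $\Per$. Its poles are simple and form the set $\frac12\log2\pm\frac{3\pi}{4}i+2\pi i\Z$. The residue at $z^*=\frac12\log2+\frac{3\pi}4i$ is $z^*/(1+i)$, whose argument lies strictly between $0$ and $\pi/4$. Lemma \ref{lem:lowest}(i) and Theorem \ref{thm:unique} show that Mish is identifying.

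The functions SiLU and GELU satisfy $\sigma(t)=\sigma(-t)+t$, while $\erf$ and $\arctan$ are odd. Flips therefore preserve the realized map. For the converse, by Lemmas \ref{lem:free} and \ref{lem:ident}, it suffices to prove $\{\pm1\}$-independence. The function SiLU belongs to $\Per$ and has the pole set $i\pi(2\Z+1)$, so Lemma \ref{lem:lowest}(ii) verifies the hypothesis of Theorem \ref{thm:LI} for every network without $\pm$-clones. The other three functions are covered by Theorem \ref{thm:AI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Define $h_1=\erf$ and $h_{k+1}=\erf(h_k+k)$, for $k\geq1$. Put $h=h_{L+1}$ and
\[
\sigma(t)=\erf(t)+\delta\big(h(t)+h(-t)\big),\qquad0<\delta<(\sqrt\pi/2)^L.
\]
This function is entire and bounded on $\R$. It is strictly increasing, because $0<h'(\pm t)\leq(2/\sqrt\pi)^L\erf'(t)$.

\emph{Failure at depth $L+1$.} We have $\erf(t)=\frac12(\sigma(t)-\sigma(-t))$. Hence $2\delta(h(t)+h(-t))$ is realized under $\sigma$ by a non-degenerate clones-free network of depth $L+1$. Its preactivations are $\pm t$ at level $1$, and the four functions $\pm(h_k(\pm t)+k)$ at level $k+1$, for $1\leq k\leq L$. The same map equals $\sigma(t)+\sigma(-t)$, which is realized at depth one.

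\emph{Identifiability to depth $L$.} By Lemma \ref{lem:ident}, it suffices to show that $\sigma$ is $\{1\}$-free to depth $L$. Fix $D$ and let $\F=\bigcup_\ell\F_\ell^{\erf}$. This space contains every $\F^\sigma_\ell$. For nonconstant $f\in\F$, call $\erf\circ f$ an \emph{atom}, and identify atoms that differ by a sign. By Theorem \ref{thm:AI} and Lemma \ref{lem:free}, the atoms together with $1,x_1,\dots,x_D$ form a basis of $\F$.

In what follows, $f$ and $g$ denote nonconstant elements of $\F$. Each $h_k\circ g$ is an atom. The atoms occurring in elements of $\F^\sigma_k$ are of the form $\erf\circ f$ or $h\circ f$, with $f\in\F^\sigma_{k-1}$.

\textit{Claim 1: If $1\leq k\leq L$ and $h_{k+1}\circ g=\pm h\circ f$, then $k=L$ and $g=f$.}

As $\erf$ is odd and injective, we have $h_k\circ g+k=\pm(h_L\circ f+L)$. Comparing the coefficients of the basis element $1$ shows that the sign is $+$ and $k=L$. Since $h_L$ is injective, $g=f$.

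\textit{Claim 2: For $1\leq k\leq L$, the atom $h_k\circ g$ occurs in no element of $\F^\sigma_{k-1}$.}

This is clear for $k=1$. Assume it for some $k<L$, and suppose that $h_{k+1}\circ g$ occurs in an element of $\F^\sigma_k$. By Claim 1, it is not of the form $\pm h\circ f$. It therefore equals $\pm\erf\circ f$, with $f\in\F^\sigma_{k-1}$. Then $h_k\circ g+k=\pm f\in\F^\sigma_{k-1}$, contrary to the assumption. This proves Claim 2.

Claim 2 with $k=L$ shows that $h\circ g\neq\pm\erf\circ f$, for $f\in\F^\sigma_{L-1}$. Let $f$ run through the nonconstant elements of $\F^\sigma_{L-1}$, taking one from each pair $\pm f$. Together with Claim 1, we find that the atoms $\erf\circ f$, $h\circ f$, and $h\circ(-f)$ are all distinct. Now
\[
\alpha\,\sigma\circ f+\beta\,\sigma\circ(-f)=(\alpha-\beta)\erf\circ f+\delta(\alpha+\beta)\big(h\circ f+h\circ(-f)\big).
\]
A finite sum of such expressions can thus be affine only if $\alpha=\beta=0$ for every $f$. This is the required freeness.
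\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LI}]
As in \cite{VB1}, we first reduce to a single input. Add a new input $t$, and turn each old input $j$ into a hidden node with node map $\tanh(t-j)$. These nodes form one new class of parallel nodes, which satisfies the hypothesis because their pole sets are disjoint. The other classes are unchanged. A linear relation in the old network gives one in the new network, so we may assume that $D=1$.

We next construct connected open sets $\C=\dom_0\supset\dom_1\supset\dots\supset\R$ such that the node maps of level at most $\ell$ are holomorphic on $\dom_\ell$ and, for $\ell\geq1$, meromorphic on $\dom_{\ell-1}$. Suppose that $\dom_{\ell-1}$ has been constructed, and let $v$ have level $\ell$. Then $f_v$ is holomorphic on $\dom_{\ell-1}$ and real on $\R$, whereas the poles of $\sigma_v$ are not real. The points that $f_v$ maps to poles of $\sigma_v$ therefore form a closed discrete subset of $\dom_{\ell-1}$ disjoint from $\R$. We obtain $\dom_\ell$ by removing these points for all $v$ of level $\ell$.

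\textit{Claim: Let $F=\lambda+\sum_v\lambda_vu_v$ have real coefficients, and suppose that the largest level of a node $v$ with $\lambda_v\neq0$ is $\ell\geq1$. Then $F$ has a pole in $\dom_{\ell-1}$.}

A meromorphic function on $\dom_{\ell-1}$ with a pole cannot vanish on all of $\R$. The claim for all levels up to $\ell$ thus implies that $1$ and the node maps of level at most $\ell$ are linearly independent. In particular, the claim implies the theorem.

We prove the claim by induction on $\ell$. Let $U_1,\dots,U_N$ be the classes of parallel nodes of level $\ell$ on which the $\lambda_v$ do not all vanish. Then
\[
F=F_0+\sum_{k=1}^N\tau_k\circ g_k,\qquad g_k=\sum_w(\omega_{U_k})_w\,u_w.
\]
Here $F_0$ involves only levels below $\ell$, and $\tau_k=\tau_{U_k}\in\Per$ has a pole by hypothesis. If $\ell=1$, then $N=1$, as all nodes of level one are parallel. In this case $F_0$ is affine and $g_1$ is a nonzero multiple of $z$, so $F$ has a pole.

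Let $\ell\geq2$. The largest level occurring in each $g_k$ is $\ell-1$. The functions $F_0$ and $g_k$ are thus meromorphic on $\dom_{\ell-2}$, and by the induction hypothesis each $g_k$ has a pole there. Let $z_0\in\dom_{\ell-2}$ be a pole of $g_1$.

No identity $g_k=ag_j+b$ with $j\neq k$ and $a,b\in\C$ holds near $z_0$. Such an identity would extend to $\dom_{\ell-2}$, and taking real parts on $\R$ would give one with real $a$ and $b$. By the linear independence of the node maps below level $\ell$, the vectors $\omega_{U_k}$ and $\omega_{U_j}$ would then be proportional, which they are not.

If $g_k$ is holomorphic at $z_0$, then $\tau_k\circ g_k$ is meromorphic at $z_0$. These terms and $F_0$ are therefore holomorphic on a small punctured disc around $z_0$, which we may take inside $\dom_{\ell-1}$. Apply Proposition \ref{prop:sep} to the remaining terms, which include $k=1$. It yields a point of the punctured disc at which exactly one of them has a pole. This point is a pole of $F$, and the induction is complete.
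\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AI}]
List the hidden nodes so that parents precede children. In this proof, $f_j$ and $u_j$, $1\leq j\leq N$, denote the preactivation and the node map of the $j$-th hidden node, and $x=(x_1,\dots,x_D)$ denotes the input maps. All of these are real analytic, so they define elements of the field $K$ of Section IV.

If $\sigma=q_0+q_1\Psi$, put $G_j=e^{-\gamma f_j^2}$, $\Psi_j=\Psi\circ f_j$, and
\[
\xi_j=\frac{\dd G_j}{G_j}+\dd(\gamma f_j^2),\qquad
\eta_j=\dd\Psi_j-G_j\,\dd f_j-\Psi_j\xi_j,\qquad
W=\operatorname{span}_\C\{\xi_1,\dots,\xi_N\}.
\]
For each partial derivative $\partial$, the chain rule gives $\iota_\partial\xi_j=\iota_\partial\eta_j=0$, as well as
\[
\mathcal L_\partial\xi_j=\dd\Big(\frac{\partial G_j}{G_j}+\partial(\gamma f_j^2)\Big)=0,\qquad
\mathcal L_\partial(\dd\Psi_j-G_j\,\dd f_j)=(\partial f_j)\,\dd G_j-(\partial G_j)\,\dd f_j=(\partial\Psi_j)\,\xi_j.
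\]
Hence $\xi_j$ and $\eta_j$ are flat. Their exterior derivatives are
\begin{equation}\label{eq:structure}
\dd\xi_j=0,\qquad\dd\eta_j=-\dd G_j\wedge\dd f_j-\dd\Psi_j\wedge\xi_j=\xi_j\wedge\eta_j.
\end{equation}
If $\sigma=\arctan$, put $q_1=1$, $W=\{0\}$, and $\eta_j=\dd u_j-\dd f_j/(1+f_j^2)$. This form is flat, because both of its terms have contraction $\partial u_j$ and Lie derivative $\dd(\partial u_j)$. In both cases,
\begin{equation}\label{eq:triangular}
\dd u_j\equiv q_1(f_j)\,\eta_j+\sigma'(f_j)\,\dd f_j\pmod{KW},
\end{equation}
where $KW$ is the span of $W$ over $K$.

We prove the following two statements by induction on $n$:
\begin{itemize}
\item[(i)] $\eta_1,\dots,\eta_n$ are linearly independent over $\C$ modulo $W$, and
\item[(ii)] $x,u_1,\dots,u_n$ are algebraically independent over $\C$.
\end{itemize}
Both are trivial for $n=0$, so assume them for $n-1$. Then $f_1,\dots,f_n$ are real polynomials of degree exactly one in the algebraically independent elements $x,u_1,\dots,u_{n-1}$. In particular, they are nonconstant and $q_1(f_j)\neq0$. As there are no $\pm$-clones, $f_j\neq\pm f_n$ for $j<n$.

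Statement (i) for $n$ implies (ii) for $n$. Indeed, apply Lemma \ref{lem:ax} to $\eta_1,\dots,\eta_n$ together with a basis of $W$. It shows that $\dd x_1,\dots,\dd x_D,\eta_1,\dots,\eta_n$ are linearly independent over $K$ modulo $KW$. The relations \eqref{eq:triangular} are triangular with nonzero diagonal, so the same holds for $\dd x_1,\dots,\dd x_D,\dd u_1,\dots,\dd u_n$. It remains to rule out a relation
\begin{equation}\label{eq:relation}
\eta_n=\sum_{j<n}c_j\eta_j+\xi,\qquad c_j\in\C,\quad\xi\in W.
\end{equation}

\emph{The case $\sigma=q_0+q_1\Psi$.} A nonconstant holomorphic germ is an open map. Composing algebraically independent entire functions with such a germ therefore preserves their algebraic independence. By Liouville's theorem, $f_n$, $G_n$, and $\Psi_n$ are thus algebraically independent. It follows that $\xi_n$ and $\eta_n$ are linearly independent over $K$.

For $j<n$, the function $g=\gamma(f_j-f_n)(f_j+f_n)$ is nonconstant, since both factors are nonzero polynomials and they are not both constant. Hence $g$ and $e^g=G_n/G_j$ are algebraically independent, and
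\[
\xi_n-\xi_j=\frac{\dd(e^g)}{e^g}-\dd g\neq0.
\]
Now apply the exterior derivative to \eqref{eq:relation}, use \eqref{eq:structure}, and substitute \eqref{eq:relation} for $\eta_n$. The result is
\[
\sum_{j<n}c_j(\xi_n-\xi_j)\wedge\eta_j+\xi_n\wedge\xi=0.
\]
By the induction hypothesis and Lemma \ref{lem:ax}, the sum $KW+K\eta_1+\dots+K\eta_{n-1}$ is direct. Therefore $c_j(\xi_n-\xi_j)=0$ for every $j<n$, and $\xi_n\wedge\xi=0$. Thus all $c_j$ vanish and $\eta_n=\xi\in K\xi_n$. This contradicts the linear independence of $\xi_n$ and $\eta_n$.

\emph{The case $\sigma=\arctan$.} With $g=u_n-\sum_{j<n}c_ju_j$, relation \eqref{eq:relation} reads
\[
\dd g=\frac{\dd f_n}{1+f_n^2}-\sum_{j<n}c_j\frac{\dd f_j}{1+f_j^2}.
\]
Hence $g$ is algebraic over the rational function field $K_0=\C(x,u_1,\dots,u_{n-1})$. Let $y$ be one of the listed generators of $K_0$ that occurs in $f_n$. Extend the derivation $\partial/\partial y$ of $K_0$ to a derivation $\Delta$ of $K$. Contraction with $\Delta$ gives
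\[
\Delta g=R,\qquad R=\frac{\Delta f_n}{1+f_n^2}-\sum_{j<n}c_j\frac{\Delta f_j}{1+f_j^2}\in K_0.
\]
Apply $\Delta$ to the minimal equation $g^m+b_1g^{m-1}+\dots+b_m=0$ of $g$ over $K_0$. The resulting equation has degree less than $m$, so its coefficients vanish. The coefficient of $g^{m-1}$ gives $R=-\Delta b_1/m$. Thus $R$, as a rational function of $y$ over the field generated by the other variables, is a derivative, and all of its residues vanish.

However, the first term of $R$ has residue $1/(2i)$ at the root of $f_n-i$. Another term can have a pole there only if $f_j\mp i=a(f_n-i)$, where $a=\Delta f_j/\Delta f_n$ is real. Comparing the imaginary parts of the constant terms gives $a=\pm1$, and then $f_j=\pm f_n$, which is excluded. Hence $R$ has a nonzero residue. This contradiction completes the induction.
\end{proof}

\section*{Appendix: proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:lowest}]
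Consider a combination in which $|a_1|$ is maximal. After a real affine change of variable, which preserves the condition in (ii), we have $(a_1,b_1)=(1,0)$ and $|a_j|\leq1$ for all $j$. The first term has a pole at $z^*$. Another term has a pole there only if $a_jz^*+b_j$ equals $z^*$ or $\overline{z^*}$, which forces $(a_j,b_j)=(-1,2\re z^*)$.

In case (ii) this pair is excluded, so the pole at $z^*$ remains. In case (i), let $\varrho$ be the residue of $\sigma$ at $z^*$, and let $\lambda\in\R$ be the coefficient of the pair $(-1,2\re z^*)$, taken to be zero if the pair is absent. The residue of the combination at $z^*$ is $\lambda_1\varrho-\lambda\bar\varrho$. It is nonzero, because $\lambda_1\neq0$ and $\varrho/\bar\varrho=\varrho^2/|\varrho|^2$ is not real.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dorge}]
Choose a positive integer $k$ larger than all exponents of $\psi$, so that $\psi^{(k)}(t)\to0$ as $t\to\infty$. Since the given set has positive upper density, there is an $H$ such that it contains tuples $n_0<\dots<n_k\leq n_0+H$ with $n_0$ arbitrarily large. By the mean value theorem for divided differences,
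\[
\sum_{j=0}^k\frac{\psi(n_j)}{\prod_{l\neq j}(n_j-n_l)}=\frac{\psi^{(k)}(t^*)}{k!},\qquad\text{for some }t^*\in[n_0,n_k].
\]
The left-hand side is a rational number with denominator at most $H^{k(k+1)/2}$, and the right-hand side tends to zero as $n_0\to\infty$. Both therefore vanish for large $n_0$. Thus the Puiseux series $\psi^{(k)}$ has arbitrarily large zeros, and so it is identically zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ax}]
Consider a relation $\sum_jb_j\,\dd x_j+\sum_la_l\eta_l=0$ over $K$. Contraction with $\partial_j$ gives $b_j=0$. If there is a nontrivial relation $\sum_la_l\eta_l=0$, choose one with the fewest nonzero coefficients, and normalize one of them to $1$. Applying $\mathcal L_{\partial_j}$ gives the shorter relation $\sum_l(\partial_ja_l)\eta_l=0$. Hence $\partial_ja_l=0$ for all $j$ and $l$. All $a_l$ therefore lie in $\C$, contrary to the hypothesis.
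\end{proof}

\end{document}
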